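\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathbb{I}}

\begin{document}

\title{Controlled perturbation theory for the local quantum uncertainty of qudits and its application to driven systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a perturbation theory for the local quantum uncertainty (LQU) of a $d_1\times d_2$ system that keeps the spectrum of the local observable fixed, as the definition requires. The existing first-order theory diagonalizes a matrix of size $d_1^2-1$, which for $d_1\geq3$ gives only a lower bound. For unperturbed states of any rank, we show that the LQU itself has a convergent expansion, obtain its leading coefficients, and prove that fractional powers occur already for full-rank qutrit states. Near any zero-discord state we obtain a formula with an explicit relative error that does not depend on the dimensions or on the spectrum. Generically it is a minimum over permutations of closed-form weights. This formula implies that computing the LQU or the interferometric power is NP-hard for every choice of nondegenerate spectra, even for separable $d_1\times2$ states, and that the first-order coefficient is NP-hard as well. In the linear response regime, a harmonic field cannot raise the cycle-averaged LQU at first order. The discord it creates from a classical equilibrium state is of second order, and for a local field we express it through dynamic susceptibilities. For two spins $1/2$ with isotropic Heisenberg coupling, an exact identity shows that the recently reported resonant enhancement is absent. For a spin $j$ with Ising coupling to a qubit we find, in closed form for all $j$, a resonant generation of discord without entanglement.
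\end{abstract}

\maketitle

\section{INTRODUCTION}
\label{sec:intro}

Composite quantum systems can be correlated in ways that have no classical counterpart. Entanglement is the best-known example and the basis of many information protocols \cite{horodecki}. For mixed states it does not tell the whole story, since a separable state may still be disturbed by every complete measurement on one of its parts. Correlations of this more general kind are quantified by the quantum discord \cite{ollivier,henderson} and related measures.

Two of these measures have a direct metrological meaning. The local quantum uncertainty (LQU) \cite{girolami13} is the smallest Wigner--Yanase skew information \cite{wigner} of a local observable with a prescribed nondegenerate spectrum $\Lambda$. The interferometric power \cite{girolami14} is defined in the same way from the quantum Fisher information. When the measured subsystem is a qubit, both follow from a $3\times3$ matrix, and for this reason they are regarded as computable alternatives to the entropic discord. Huang \cite{huang} proved that computing the latter is NP-complete and asked about the complexity of other measures beyond entanglement. Recent hardness results in metrology concern different tasks, namely the attainability of multiparameter bounds \cite{conlon} and the choice of Gaussian probes \cite{kalra}.

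Much less is known when the measured subsystem has dimension $d_1\geq3$. Sen \textit{et al.} \cite{sen} treated families of high symmetry. Wang \textit{et al.} \cite{wang} relaxed the constraint on the spectrum and obtained a lower bound from the largest eigenvalue of a matrix $w$ of size $d_1^2-1$. Yu \textit{et al.} \cite{yu} evaluated a related measure numerically by approximate joint diagonalization. On the perturbative side, Carlsson \cite{carlsson} expanded the square root of a singular matrix, and Grace and Guha \cite{grace} expanded entropies and fidelities. The closest work is that of Jimenez-Romero and Rojas \cite{jr}. They expanded $w$ to first order for $\rho=\rho_0+\epsilon\rho_1$, specialized the result to linear response, and reported a resonant enhancement of the LQU in a driven Heisenberg dimer. They also proposed the study of perturbations that create discord from a state that has none. Their scheme does not reach that case, because the effect is of second order. It also inherits the relaxation of Ref.~\cite{wang}, fails for perturbations that increase the rank at first order, and has no error bound.

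In this work we expand the LQU itself, for any $d_1$, any $\Lambda$ and any rank. The main result is a nonasymptotic formula valid around every zero-discord state, with an explicit relative error. It gives closed expressions for the discord created by a weak field. It also allows us to prove that no polynomial-time method can deliver the first-order LQU of all states unless $\mathrm{P}=\mathrm{NP}$, and to answer Huang's question for the LQU and the interferometric power. To our knowledge, neither the formula nor the hardness results have appeared before.

Section~\ref{sec:PT} contains the general expansion, the formula near zero-discord states, and the complexity results. Section~\ref{sec:LR} treats driven thermal states, and Sec.~\ref{sec:spins} applies the theory to two models of coupled spins. The longer proofs are given in the Appendix.

\section{EXPANSION OF THE LOCAL QUANTUM UNCERTAINTY AT FIXED SPECTRUM}
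\label{sec:PT}

Let $\Lambda=(k_1<\dots<k_{d_1})$, let $\Delta=k_{d_1}-k_1$, and let $\cO$ be the set of Hermitian operators on subsystem $A$ with spectrum $\Lambda$. We abbreviate $K\otimes\Id_B$ as $K$. The Hilbert--Schmidt product and norm are $\langle X,Y\rangle=\tr X^\dagger Y$ and $\|X\|$, and $\|K\|_A$ is the same norm taken on $A$ alone. For any Hermitian Hilbert--Schmidt operator $S$ we define
\begin{equation}
I[S,K]=\tfrac12\|[S,K]\|^2,\qquad U[S]=\min_{K\in\cO}I[S,K].
\end{equation}
The skew information is $I[\rho^{1/2},K]$ and the LQU is $\cU(\rho)=U[\rho^{1/2}]$. Unless stated otherwise, $d_2$ may be infinite.

If a local Hermitian $K$ has eigenvalues $\lambda_a$, and $X_{ab}=\braket{a|X|b}$ are the blocks of $X$ in its eigenbasis, then $\|[X,K]\|^2=\sum_{ab}(\lambda_a-\lambda_b)^2\|X_{ab}\|^2$. Hence
\begin{equation}
\|[X,K]\|\leq(\lambda_{\max}-\lambda_{\min})\|X\|\leq\sqrt2\,\|K\|_A\|X\|,
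\label{eq:comm}
\end{equation}
and the triangle inequality gives
\begin{equation}
\left|\sqrt{U[S]}-\sqrt{U[S']}\right|\leq\frac{\Delta}{\sqrt2}\,\|S-S'\|.
\label{eq:lip}
\end{equation}

To make contact with earlier work, write $K=\bar k+\kappa\,n\cdot T$. Here $T_i$ are the generators of $\mathrm{SU}(d_1)$ with $\tr T_iT_j=2\delta_{ij}$, $n$ is a real unit vector, $\bar k$ is the mean of $\Lambda$, and $2\kappa^2=\sum_a(k_a-\bar k)^2$. The skew information is $\kappa^2(2/d_1-n^Twn)$ with $w$ real and symmetric. Minimizing over all $n$ gives
\begin{equation}
\cU_{\rm eig}=\kappa^2\left[\frac{2}{d_1}-\lambda_{\max}(w)\right]\leq\cU .
\label{eq:eig}
\end{equation}
This is the bound of Ref.~\cite{wang}, on which Ref.~\cite{jr} is built. It is an equality for $d_1=2$. For $d_1\geq3$, most vectors $n$ describe operators with the wrong spectrum.

\subsection{Expansion of $\rho^{1/2}$ for states of any rank}

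In this subsection $d_2$ is finite. Let $\rho(\epsilon)=\rho_0+\epsilon\rho_1+\cdots$ be a convergent series of Hermitian matrices that is a state for small $\epsilon\geq0$. By Rellich's theorem, the eigenvalues and eigenvectors of an analytic Hermitian family can be chosen analytic \cite{kato}. Each eigenvalue is then either identically zero or of the form $\epsilon^mu(\epsilon)$ with $u(0)>0$, so its square root is analytic in $\sqrt\epsilon$. We thus have a convergent series
\begin{equation}
\rho^{1/2}=S_0+\tau X_1+\tau^2X_2+\cdots,\qquad S_0=\rho_0^{1/2}.
\label{eq:S}
\end{equation}

If $\rho_0$ has full rank, with eigenvalues $p_n$, we take $\tau=\epsilon$. Squaring Eq.~(\ref{eq:S}) gives the familiar expression
\begin{equation}
(X_1)_{mn}=\frac{(\rho_1)_{mn}}{\sqrt{p_m}+\sqrt{p_n}} .
\end{equation}

If $\rho_0$ has a kernel, with projector $Q$, we take $\tau=\sqrt\epsilon$. At order $\tau$ we find $\{S_0,X_1\}=0$, so that $X_1=QX_1Q$. The kernel block at order $\tau^2$ gives $X_1^2=Q\rho_1Q$, and $Q\rho^{1/2}Q\geq0$ forces $X_1\geq0$. In agreement with Ref.~\cite{carlsson},
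\begin{equation}
X_1=(Q\rho_1Q)^{1/2}.
\end{equation}

\subsection{General expressions for the first- and second-order coefficients}

Setting $X_0=S_0$, we introduce the real symmetric forms
\begin{equation}
q_j(K,K')=\tfrac12\sum_{i+l=j}\langle[X_i,K],[X_l,K']\rangle
\end{equation}
and write $q_j(K)=q_j(K,K)$. The skew information is $\sum_j\tau^jq_j(K)$, and in particular
\begin{equation}
q_1(K)=\tr(\{S_0,X_1\}K^2)-2\tr(S_0KX_1K).
\label{eq:q1}
\end{equation}
Let $\cU_0$ be the minimum of $q_0$ on $\cO$, let $\cM$ be the set where it is attained, and let $\cM_1$ be the set of minimizers of $q_1$ on $\cM$.

\medskip\noindent\textbf{Result 1.} \textit{Suppose that the series (\ref{eq:S}) converges in norm for small $\tau\geq0$.}

\textit{(i) For some integer $N\geq1$ and small $\tau\geq0$, the LQU is a convergent power series in $\tau^{1/N}$, and}
\begin{equation}
\cU=\cU_0+\tau\,\cU_1+O(\tau^{1+1/N}),\quad \cU_1=\min_{K\in\cM}q_1(K).
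\label{eq:first}
\end{equation}
\textit{For $d_1=2$ one can take $N=1$.}

\textit{(ii) If $q_0(K)-\cU_0\geq c_0\operatorname{dist}(K,\cM)^2$ on $\cO$ for some $c_0>0$, then $\cU=\cU_0+\tau\cU_1+\tau^2\cU_2+O(\tau^{2+1/N})$ with}
\begin{equation}
\begin{split}
\cU_2&=\min_{K\in\cM_1}\min_Y\Phi(K,Y),\\
\Phi(K,Y)&=q_2(K)+2q_1(K,i[Y,K])\\
&\quad+q_0(i[Y,K])-q_0(K,[Y,[Y,K]]),
\end{split}
\label{eq:second}
\end{equation}
\textit{where $Y$ runs over the Hermitian operators on $A$.}

\textit{(iii) For $\Lambda=(-1,0,1)$ there is an analytic family of full-rank states whose LQU contains a power $\epsilon^\nu$ with $1<\nu\leq4/3$.}
\medskip

The proofs are in Appendices~\ref{app:series} and \ref{app:frac}. Parts (i) and (ii) adapt standard arguments of parametric optimization \cite{danskin,bonnans}. The growth condition in (ii) holds whenever the minima of $q_0$ are nondegenerate. It always holds for $d_1=2$, where $q_0$ is a quadratic form on a sphere, and at zero-discord states (Appendix~\ref{app:cq}). The minimization over $Y$ amounts to a linear system and describes the rotation of the optimal observable.

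By Rellich's theorem, part (iii) implies that the LQU of a qutrit cannot be written as an eigenvalue of a Hermitian matrix of any size that depends analytically on the state. Note also that for singular $\rho_0$, Eqs.~(\ref{eq:q1}) and (\ref{eq:first}) give
\begin{equation}
\begin{split}
\cU=\cU_0&-2\sqrt\epsilon\max_{K\in\cM}\tr\!\left[S_0K(Q\rho_1Q)^{1/2}K\right]\\
&+o(\sqrt\epsilon).
\end{split}
\end{equation}
The trace is nonnegative, so the square-root term can only lower the LQU.

\subsection{Reduction to a permutation problem near zero-discord states}

The LQU vanishes exactly on the classical--quantum states \cite{girolami13}, whose square roots have the form
\begin{equation}
S_0=\sum_a\ket a\bra a\otimes s_a .
\label{eq:cq}
\end{equation}
Here $\cU_0=\cU_1=0$, and much more can be said than in Result~1. Let $\cC$ be the space of local Hermitian operators that commute with $S_0$, that is, those with $K_{ab}=0$ whenever $s_a\neq s_b$. Define the gap
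\begin{equation}
g=\min_{s_a\neq s_b}\|s_a-s_b\|,
\end{equation}
with $g=\infty$ if all the $s_a$ coincide.

Part of a perturbation $X$ only rotates the basis of $A$ and creates no discord. We remove it by the orthogonal projection
\begin{equation}
\begin{split}
X^\perp_{ab}&=X_{ab}-y_{ab}(s_a-s_b),\\
y_{ab}&=\frac{\langle s_a-s_b,X_{ab}\rangle}{\|s_a-s_b\|^2},
\end{split}
\label{eq:perp}
\end{equation}
with $y_{ab}=0$ if $s_a=s_b$. The same rotation appears in Cardoso's first-order analysis of joint diagonalization \cite{cardoso}. What remains is measured by
\begin{equation}
\Gamma(X)=\min_{K\in\cO\cap\cC}I[X^\perp,K].
\end{equation}
In the generic case of pairwise distinct $s_a$, the set $\cO\cap\cC$ consists of the diagonal matrices obtained by permuting $\Lambda$, and
\begin{align}
\Gamma(X)&=\min_{\pi}\sum_{a<b}c_{ab}\,(k_{\pi(a)}-k_{\pi(b)})^2,
\label{eq:perm}\\
c_{ab}&=\|X_{ab}\|^2-\frac{|\langle s_a-s_b,X_{ab}\rangle|^2}{\|s_a-s_b\|^2}.
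\label{eq:c}
\end{align}

\medskip\noindent\textbf{Result 2.} \textit{Let $S_0$ and $X$ be Hermitian Hilbert--Schmidt operators, with $S_0$ of the form (\ref{eq:cq}) and $x=\|X\|\leq g/6$. The following holds for every real spectrum $\Lambda$, degenerate or not.}

\textit{(i) If $X=X^\perp$, then}
\begin{equation}
\frac{\Gamma(X)}{1+8x^2/g^2}\leq U[S_0+X]\leq\Gamma(X).
\label{eq:rel}
\end{equation}

\textit{(ii) For every $X$, a unitary on $A$ brings $S_0+X$ to the form $S_0+X'$ with $X'=X'^\perp$ and $\|X'\|\leq x$.}

\textit{(iii) For every $X$,}
\begin{equation}
\left|\sqrt{U[S_0+X]}-\sqrt{\Gamma(X)}\right|\leq\frac{2\Delta x^2}{g}.
\label{eq:abs}
\end{equation}
\medskip

This is the main result of the paper, and it is proved in Appendix~\ref{app:cq}. By (i) and (ii), the LQU is determined throughout a ball around $S_0$ with a relative error of at most $8x^2/g^2$, however small the LQU happens to be. Part (iii) needs no preliminary rotation. Together with Eq.~(\ref{eq:lip}), it gives
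\begin{equation}
\cU=\tau^2\,\Gamma(X_1)+O(\tau^3).
\label{eq:lead}
\end{equation}
Discord is therefore created at order $\epsilon^2$ from a full-rank state, and can be created at order $\epsilon$ from a singular one.

For a qubit with $\Lambda=(-1,1)$, Eq.~(\ref{eq:perm}) reads $\Gamma=4c_{12}$. For a qutrit with $\Lambda=(-1,0,1)$ it reads
\begin{equation}
\Gamma=c_{12}+c_{13}+c_{23}+3\min(c_{12},c_{13},c_{23}).
\end{equation}

Result~2 also shows what the relaxation (\ref{eq:eig}) computes. The quantity $\cU_{\rm eig}$ is the minimum of $U$ over all spectra with the same $\kappa$, and the error in Eq.~(\ref{eq:abs}) is uniform over these spectra. For distinct $s_a$ it follows that
\begin{equation}
\cU_{\rm eig}=2\kappa^2\mu_2\,\tau^2+O(\tau^3),
\label{eq:fiedler}
\end{equation}
where $\mu_2$ is the minimum of $\sum_{a<b}c_{ab}(v_a-v_b)^2$ over unit vectors with $\sum_av_a=0$, and the weights are those of $X_1$. This is the second-smallest eigenvalue of the weighted graph Laplacian \cite{fiedler}. The relaxation is exact at this order if and only if some permutation of $\Lambda-\bar k$ is an eigenvector for $\mu_2$.

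\subsection{Computational complexity}

Equation~(\ref{eq:perm}) has $d_1!$ candidates, independently of $d_2$. For equally spaced $\Lambda$ it is the weighted minimum 2-sum problem, which is NP-hard \cite{george}. The error bound (\ref{eq:rel}) is strong enough to transfer such hardness to the LQU, and no choice of spectrum avoids it.

\medskip\noindent\textbf{Result 3.} \textit{Fix for each $d_1$ a nondegenerate rational spectrum, computable in time polynomial in $d_1$, with width $\Delta=1$ and smallest gap $\ell$. For matrices with rational entries, each of the following is NP-hard to compute within an additive error $1/\mathrm{poly}(d_1,1/\ell)$:}

\textit{(i) the LQU of a full-rank separable $d_1\times2$ state;}

\textit{(ii) the interferometric power of such a state;}

\textit{(iii) the coefficient $\cU_1$ for $\rho_0+\epsilon\rho_1$, where $\rho_1$ is the input, $\rho_0\propto5\,\Id+4\,\mathbb F$ is a fixed full-rank $d_1\times d_1$ Werner state, and $\mathbb F$ is the swap.}
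\medskip

The proof is in Appendix~\ref{app:np}. For equally spaced spectra the accuracy is inverse polynomial in $d_1$. In a qubit--qudit system, the LQU thus has a closed form on the qubit side and is NP-hard on the qudit side.

\section{LOCAL QUANTUM UNCERTAINTY OF WEAKLY DRIVEN THERMAL STATES}
\label{sec:LR}

We now let the perturbation come from an external field. The system starts at $t=-\infty$ in the state $\rho_0=e^{-\beta H_0}/Z$, with $0<\beta<\infty$, and evolves under $H_0-f(t)\hat A$ with $\hat A$ bounded. We set $\hbar=1$ and denote the energies and populations of $\rho_0$ by $E_n$ and $p_n$.

\subsection{Response of $\rho^{1/2}$ to the field}

Since the evolution is unitary, $S(t)=\rho(t)^{1/2}$ obeys the von Neumann equation and has its own Dyson series $S_0+X_1(t)+X_2(t)+\cdots$, with $X_j$ of order $j$ in $f$. The first term is
\begin{equation}
\begin{split}
(X_1)_{mn}&=i\hat A_{mn}(\sqrt{p_n}-\sqrt{p_m})\,\phi_t(E_m-E_n),\\
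\phi_t(\Omega)&=\int_{-\infty}^tf(t')\,e^{i\Omega(t'-t)}dt'.
\end{split}
\label{eq:X1t}
\end{equation}
Let $\theta=2\|\hat A\|_\infty\int_{-\infty}^t|f|\,dt'$, which we assume finite. In the interaction picture, the remainder after order $n$ is a time-ordered integral of $n+1$ nested commutators acting on an operator of unit norm. Therefore $\|X_1\|\leq\theta$ and
\begin{equation}
\Big\|S(t)-\sum_{j=0}^nX_j(t)\Big\|\leq\frac{\theta^{n+1}}{(n+1)!}.
\label{eq:dyson}
\end{equation}
Result~1 applies with $\tau$ the amplitude of the field. Through Eq.~(\ref{eq:lip}), the bound (\ref{eq:dyson}) controls the effect of truncating $S(t)$ at any order, uniformly in the temperature and in $d_2$.

Consider a harmonic field switched on at a rate $\gamma>0$,
\begin{equation}
f(t)=f_0\,e^{\gamma t}\cos\omega t .
\label{eq:drive}
\end{equation}
The operator $e^{-\gamma t}X_1(t)$ changes sign when $t$ is replaced by $t'=t+\pi/\omega$, and $q_1$ is linear in $X_1$. Equation~(\ref{eq:first}) then gives
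\begin{equation}
\begin{split}
&e^{-\gamma t}\cU_1(t)+e^{-\gamma t'}\cU_1(t')\\
&\qquad=e^{-\gamma t}\Big(\min_{\cM}q_1-\max_{\cM}q_1\Big)\leq0,
\end{split}
\end{equation}
with $q_1$ evaluated at time $t$. Once the switching envelope is divided out, the first-order change of the LQU has a nonpositive cycle average in every system.

\subsection{Field-induced discord and the dynamic susceptibility}

The equilibrium state has zero discord when $H_0=\sum_a\ket a\bra a\otimes h_a$, as happens for Ising, dispersive and radiation-pressure couplings. We take the $h_a$ pairwise distinct and write $h_a\ket{\mu_a}=E_{a\mu}\ket{\mu_a}$. Then $s_a=e^{-\beta h_a/2}/\sqrt Z$ and
\begin{equation}
\braket{\mu_a|s_a-s_b|\nu_b}=(\sqrt{p_{a\mu}}-\sqrt{p_{b\nu}})\braket{\mu_a|\nu_b}.
\end{equation}
The weight (\ref{eq:c}) is the squared distance of $(X_1)_{ab}$ from the multiples of $s_a-s_b$. Using Eq.~(\ref{eq:X1t}),
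\begin{equation}
\begin{split}
c_{ab}={}&\min_{z\in\mathbb C}\sum_{\mu\nu}(\sqrt{p_{a\mu}}-\sqrt{p_{b\nu}})^2\\
&\times\left|\hat A_{a\mu,b\nu}\,\phi_t(E_{a\mu}-E_{b\nu})-z\braket{\mu_a|\nu_b}\right|^2 .
\end{split}
\label{eq:cLR}
\end{equation}
Positivity of the $s_a$ gives $g^2\leq\|s_a\|^2+\|s_b\|^2\leq1$. For $\theta\leq g/6$, Eqs.~(\ref{eq:lip}), (\ref{eq:abs}) and (\ref{eq:dyson}) therefore yield
\begin{equation}
\left|\sqrt{\cU(t)}-\sqrt{\Gamma(X_1(t))}\right|\leq\frac{3\Delta\theta^2}{g}.
\label{eq:LRerr}
\end{equation}
The induced discord is quadratic in the field, yet it is fixed by the linear response of the state alone.

Suppose now that the field acts only on $A$, so that $\hat A_{a\mu,b\nu}=A_{ab}\braket{\mu_a|\nu_b}$. The absorptive susceptibility of the transition $b\to a$ is
\begin{equation}
\begin{split}
\chi''_{ab}(\Omega)=\pi\sum_{\mu\nu}&(p_{b\nu}-p_{a\mu})\,|\!\braket{\mu_a|\nu_b}\!|^2\\
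&\times\delta(\Omega-E_{a\mu}+E_{b\nu}).
\end{split}
\end{equation}
Thermal populations satisfy $(\sqrt{p_n}-\sqrt{p_m})^2=(p_n-p_m)\tanh[\beta(E_m-E_n)/4]$, so Eq.~(\ref{eq:cLR}) becomes
\begin{equation}
\begin{split}
c_{ab}=\frac{|A_{ab}|^2}{\pi}\min_{z\in\mathbb C}\int_{-\infty}^\infty&d\Omega\,\tanh\frac{\beta\Omega}{4}\,\chi''_{ab}(\Omega)\\
&\times|\phi_t(\Omega)-z|^2 .
\end{split}
\label{eq:chi}
\end{equation}
Thermal kernels of this type are known to relate the equilibrium Fisher and skew informations to susceptibilities \cite{hauke,shitara}. Equations~(\ref{eq:perm}) and (\ref{eq:chi}) do so for the fully optimized measure out of equilibrium. Each weight is proportional to the variance of $\phi_t$ across an absorption line. At this order, a local field creates discord precisely when the coupling to $B$ splits a driven transition into components that respond differently.

\section{LOCAL QUANTUM UNCERTAINTY FOR TWO MODELS OF COUPLED SPINS}
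\label{sec:spins}

We illustrate the theory with one discordant and one classical equilibrium state, both with coupling $J>0$. For the field (\ref{eq:drive}), the frequency enters only through
\begin{equation}
r_\Omega(t)=-\operatorname{Im}\phi_t(\Omega)=f_0e^{\gamma t}\operatorname{Re}\frac{\Omega\,e^{i\omega t}}{\Omega^2+(\gamma+i\omega)^2},
\end{equation}
whose amplitude peaks near $\omega=\Omega$ when $\gamma\ll\Omega$.

\subsection{Isotropic Heisenberg coupling}

Take two spins $1/2$ with $H_0=(J/4)\sum_i\sigma_i\otimes\sigma_i$ and $\Lambda=(-1,1)$, as in Ref.~\cite{jr}. The singlet has population $p_s=e^{3\beta J/4}/Z$ and each triplet state has $p_t=e^{-\beta J/4}/Z$. Under any unitary evolution,
\begin{equation}
S(t)=\sqrt{p_t}\,\Id+(\sqrt{p_s}-\sqrt{p_t})\ket{\psi(t)}\bra{\psi(t)},
\end{equation}
where $\ket{\psi(t)}$ is the evolved singlet. The skew information of $n\cdot\sigma$ is thus $(\sqrt{p_s}-\sqrt{p_t})^2[1-(n\cdot m)^2]$, where $m$ is the Bloch vector of spin $A$ in $\ket{\psi(t)}$. Minimizing over $n$ gives the exact relation
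\begin{equation}
\cU(t)=\cU_0\,(1-|m(t)|^2),\quad\cU_0=(\sqrt{p_s}-\sqrt{p_t})^2.
\end{equation}
No field, of any strength or frequency, raises the LQU above its equilibrium value.

For $\hat A=\sigma_z\otimes\Id$, the singlet acquires the amplitude $i\phi_t(J)$ on the triplet of zero magnetization. The components $m_x$ and $m_y$ vanish, and conjugation by $\sigma_x\otimes\sigma_x$ shows that $m_z$ is odd in $f$. Hence $m_z=2r_J(t)+O(f_0^3)$ and
\begin{equation}
\cU(t)=\cU_0\left[1-4r_J(t)^2\right]+O(f_0^4).
\end{equation}
The resonance at $\omega=J$ is a dip of second order. The first-order term found in Ref.~\cite{jr} comes from diagonalizing a correction to $w$ that is imaginary and antisymmetric. Such a matrix does not contribute to $n^Twn$ for real $n$.

\subsection{Ising coupling between a spin $j$ and a qubit}

Let $A$ be a spin $j$ with operators $L_x,L_y,L_z$, and take
\begin{equation}
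H_0=\frac J2L_z\otimes\sigma_z,\quad\hat A=L_x\otimes\Id,\quad\Lambda=(-j,\dots,j).
\end{equation}
The state commutes with $\Id\otimes\sigma_z$ at all times and is therefore always separable.

Only the transitions $a\to a+1$ are driven, with $|A_{a+1,a}|^2=(j-a)(j+a+1)/4$. Each has two components, at $\Omega=\pm J/2$, which enter Eq.~(\ref{eq:cLR}) with weights
\begin{equation}
b_\pm=\frac4Z\sinh^2\!\Big(\frac{\beta J}8\Big)\,e^{\mp(2a+1)\beta J/4}.
\end{equation}
Since $\phi_t(-\Omega)=\phi_t(\Omega)^*$, minimizing over $z$ gives
\begin{equation}
c_{a,a+1}=4|A_{a+1,a}|^2\frac{b_+b_-}{b_++b_-}\,r_{J/2}(t)^2 .
\end{equation}
Every squared difference in Eq.~(\ref{eq:perm}) is at least $1$, and the identity permutation attains this value on all pairs with nonzero weight. Consequently, for every $j$,
\begin{equation}
\begin{split}
\cU(t)={}&\frac{2\sinh^2(\beta J/8)}{Z}\,r_{J/2}(t)^2\\
&\times\sum_{a=-j}^{j-1}\frac{(j-a)(j+a+1)}{\cosh[(2a+1)\beta J/4]}+O(f_0^3),
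\end{split}
\end{equation}
where $Z=2\sinh[(2j+1)\beta J/4]/\sinh(\beta J/4)$ and the error is controlled by Eq.~(\ref{eq:LRerr}). The field generates discord resonantly near $\omega=J/2$, at every finite temperature and without entanglement.

This model also shows how far the relaxation (\ref{eq:eig}) can be from the LQU. For $j=3/2$, the trial vector $v\propto(-1,-1,-1,3)$ in Eq.~(\ref{eq:fiedler}) gives, whenever $r_{J/2}(t)\neq0$,
\begin{equation}
\lim_{f_0\to0}\frac{\cU_{\rm eig}}{\cU}\leq\frac{10}{3+2\cosh(\beta J/2)} .
\end{equation}
Even when carried to second order, the eigenvalue formula is too small by a factor that grows exponentially at low temperature.

\section{Conclusion}

We have obtained a convergent perturbation theory for the LQU at fixed spectrum, for any dimension and any rank. Around a zero-discord state, Eq.~(\ref{eq:rel}) determines the LQU with an explicit relative error and generically reduces it to an ordering problem with closed-form weights. The eigenvalue formula for qubits has no general counterpart. For qutrits this follows from the fractional powers in the expansion, and for growing dimension the LQU and its first-order coefficient are NP-hard.

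For driven systems, the discord created by a local field from a classical equilibrium state is determined by dynamic susceptibilities. Resonant generation of discord without entanglement occurs for Ising coupling, whereas in the isotropic Heisenberg dimer a field can only lower the LQU.

Two limitations should be noted. The radius of validity of Result~2 is set by $g$, which is small when two blocks $s_a$ nearly coincide. One may then treat them as equal and include their difference in $X$, at the price of a continuous minimization over $\cO\cap\cC$. In addition, Result~3 concerns inverse-polynomial accuracy, and leaves open whether the LQU can be approximated efficiently within a constant factor.

\appendix

\section{Convergence and coefficients of the expansion}
\label{app:series}

The skew information is a quadratic form in $K$ whose finitely many coefficients $W(\tau)$ are analytic in $\tau$. The set $\cO$ is compact and algebraic. By the Tarski--Seidenberg theorem \cite{bcr}, the graph of the minimum over $\cO$, as a function of $W$, is described by sign conditions on finitely many polynomials $P_i(W,u)$. Let $P(\tau,u)$ be the product of those $P_i(W(\tau),u)$ that do not vanish identically. If $P(\tau,\cU(\tau))\neq0$ for some $\tau$, all the signs would be constant for $u$ near $\cU(\tau)$, and the graph would contain a vertical segment. Thus $P(\tau,\cU(\tau))=0$.

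By Puiseux's theorem, the roots of a nonzero polynomial with analytic coefficients are given, for small $\tau>0$, by finitely many convergent Laurent series in some $\tau^{1/N}$. Two distinct series take different values at all small $\tau>0$. Since $\cU$ is continuous on $\tau\geq0$, it coincides with one of them, and that series has no negative powers. For $d_1=2$, Eq.~(\ref{eq:eig}) is an equality and Rellich's theorem gives $N=1$.

Trial operators in $\cM_1$ give $\cU\leq\cU_0+\tau\cU_1+O(\tau^2)$. Conversely, if $K_\tau$ is optimal at $\tau$, then $\cU\geq\cU_0+\tau q_1(K_\tau)+O(\tau^2)$, and all limit points of $K_\tau$ as $\tau\to0$ lie in $\cM$. Hence $\cU=\cU_0+\tau\cU_1+o(\tau)$, and the series fixes the order of the remainder. This proves Result~1(i).

For (ii), let $K\in\cM$. Since $K$ is a critical point of $q_0$ on $\cO$, Taylor expansion gives
\begin{equation}
\begin{split}
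&I[\rho^{1/2},e^{i\tau Y}Ke^{-i\tau Y}]\\
&\quad=\cU_0+\tau q_1(K)+\tau^2\Phi(K,Y)+O(\tau^3),
\end{split}
\label{eq:taylor}
\end{equation}
uniformly for bounded $Y$. Put $\Psi(\tau)=(\cU-\cU_0-\tau\cU_1)/\tau^2$. Equation~(\ref{eq:taylor}) shows that $\limsup\Psi\leq\Phi(K,Y)$ for all $K\in\cM_1$ and all $Y$.

For the opposite bound, let $K'_\tau\in\cM$ be closest to $K_\tau$, at distance $r$. The function $I-q_0$ has Lipschitz constant $O(\tau)$ on $\cO$, so the optimality of $K_\tau$ implies $c_0r^2\leq q_0(K_\tau)-\cU_0\leq O(\tau)\,r$. Thus $r=O(\tau)$. Because $\cO$ is a unitary orbit, $K_\tau=e^{i\tau Y_\tau}K'_\tau e^{-i\tau Y_\tau}$ with $Y_\tau$ bounded, and
\begin{equation}
\Psi(\tau)=\frac{q_1(K'_\tau)-\cU_1}{\tau}+\Phi(K'_\tau,Y_\tau)+O(\tau).
\end{equation}
The first term is nonnegative. It is also bounded, since $\Psi$ is bounded above, so the limit points of $K'_\tau$ lie in $\cM_1$. Passing to a convergent subsequence gives $\liminf\Psi\geq\Phi(K,Y)$ for some $K\in\cM_1$ and some $Y$. The minimum in Eq.~(\ref{eq:second}) is therefore attained and equals $\lim\Psi$.

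\section{A qutrit with a fractional exponent}
\label{app:frac}

We first show that for $d_1=3$ the forms $\frac12\|[C,K]\|_A^2$, with $C$ Hermitian, span all quadratic forms in the traceless Hermitian matrix $K$. In any orthonormal basis, $C=\ket a\bra a$ gives $\sum_{b\neq a}|K_{ab}|^2$. These three forms span the $|K_{ab}|^2$ with $a<b$. If the block of $K$ on levels $1,2$ is $u_0+u\cdot\sigma$, then $|K_{12}|^2=u_x^2+u_y^2$, and changes of basis within the block give $u_y^2+u_z^2$ and $u_z^2+u_x^2$. The span thus contains $4u_z^2=(K_{11}-K_{22})^2$, and likewise the other two squared differences. These generate all quadratic forms in the traceless diagonal of $K$. As the basis is arbitrary, the span contains $(\tr CK)^2$ for every Hermitian $C$, which proves the claim.

Every quadratic form can therefore be written as $\frac12\sum_{il}G_{il}\tr([T_i,K]^\dagger[T_l,K])$ with $G$ real symmetric. The choice $G=\Id$ gives a unitarily invariant form, which is constant on $\cO$. Given two forms $F_0$ and $F_1$, we can thus represent $F_0+\epsilon F_1+\text{const}$ on $\cO$ by a positive definite $G(\epsilon)$ that is affine in $\epsilon$. With $d_2=8$ and a small $\eta>0$, set
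\begin{equation}
\tilde S(\epsilon)=\Id+\eta\sum_{il}[G(\epsilon)^{1/2}]_{il}\,T_l\otimes\ket i\bra i .
\end{equation}
The states $\tilde S^2/\|\tilde S\|^2$ are analytic in $\epsilon$ and have full rank. Their LQU is $\eta^2[\text{const}+h(\epsilon)]/\|\tilde S\|^2$, where $h(\epsilon)=\min_\cO(F_0+\epsilon F_1)$.

Let $K_0=\operatorname{diag}(1,0,-1)$ and $K_1=\ket1\bra2+\ket2\bra1$. Choose for $F_0(K)$ the squared distance from $K$ to the plane they span, and let $F_1(K)=\tr(KK_0)\tr(KK_1)$. The set $\cO$ is defined by $\tr K=0$, $\tr K^2=2$ and $\det K=0$. Since $\det(uK_0+vK_1)=uv^2$, the zeros of $F_0$ on $\cO$ are $\pm K_0$ and $\pm K_1$. The form $F_1$ vanishes at all four, so $h(\epsilon)=o(\epsilon)$ by the argument of Appendix~\ref{app:series}.

On the other hand, $K_1$ is tangent to $\cO$ at $K_0$, so $\cO$ contains a curve $K_0+sK_1+O(s^2)$. On this curve $F_0=O(s^4)$ and $F_1=4s+O(s^2)$. Taking $s=-c\,\epsilon^{1/3}$ with a small $c>0$ gives $h(\epsilon)\leq-c'\epsilon^{4/3}$ with $c'>0$. The leading exponent of $h$ lies in $(1,4/3]$, which proves Result~1(iii).

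\section{Error bounds near zero-discord states}
\label{app:cq}

If $g=\infty$, every local operator commutes with $S_0$ and Result~2 is trivial. Otherwise put $\xi=x/g\leq1/6$.

\textit{Part (i).} For $K\in\cO\cap\cC$ we have $[S_0+X,K]=[X,K]$, which gives the upper bound. For the lower bound, take any $K\in\cO$ and write $K=K_\parallel+K_\perp$, where $K_\parallel$ is the orthogonal projection of $K$ onto $\cC$. Define
\begin{equation}
r=\|K_\perp\|_A,\quad\alpha=\|[S_0,K]\|,\quad\zeta=\|[X,K]\|.
\end{equation}
The blocks of $[S_0,K]$ are $K_{ab}(s_a-s_b)$, so $\alpha\geq gr$.

The block $[X,K_\parallel]_{ab}$ is a linear combination of blocks $X_{a'b'}$ with $s_{a'}=s_a$ and $s_{b'}=s_b$. Because $X=X^\perp$, each of them is orthogonal to $s_a-s_b$. Hence $\langle[S_0,K],[X,K_\parallel]\rangle=0$, and Eq.~(\ref{eq:comm}) gives
\begin{equation}
\begin{split}
2I[S_0+X,K]&=\alpha^2+2\langle[S_0,K],[X,K_\perp]\rangle+\zeta^2\\
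&\geq\alpha^2-2\sqrt2\,\alpha xr+\zeta^2\\
&\geq(1-2\sqrt2\,\xi)\alpha^2+\zeta^2\geq\tfrac12\alpha^2+\zeta^2 .
\end{split}
\label{eq:low}
\end{equation}

Next, diagonalize $K_\parallel$ within each group of equal $s_a$, and replace its ordered eigenvalues by the ordered elements of $\Lambda$. This defines $K'\in\cO\cap\cC$. By the Hoffman--Wielandt inequality \cite{hw}, the Euclidean distance between the ordered spectra of two Hermitian matrices is at most their Hilbert--Schmidt distance. Applied to $K$ and $K_\parallel$, it gives $\|K'-K_\parallel\|_A\leq r$. Since $K'-K_\parallel$ is orthogonal to $K_\perp$, we obtain $\|K'-K\|_A\leq\sqrt2\,r$. (As $q_0(K)=\alpha^2/2$, this also verifies the growth condition of Result~1 with $c_0=g^2/4$.) By Eq.~(\ref{eq:comm}) and the Cauchy--Schwarz inequality,
\begin{equation}
\begin{split}
2\Gamma(X)&\leq\|[X,K']\|^2\leq(\zeta+2xr)^2\leq(\zeta+2\xi\alpha)^2\\
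&\leq(1+8\xi^2)\left(\zeta^2+\tfrac12\alpha^2\right).
\end{split}
\end{equation}
Combining this with Eq.~(\ref{eq:low}) and minimizing over $K$ proves Eq.~(\ref{eq:rel}).

\textit{Part (ii).} Choose a local unitary $V$ that minimizes the norm of $X'=V(S_0+X)V^\dagger-S_0$. Then $\|X'\|\leq x$. Stationarity gives $\langle X',[y,S_0+X']\rangle=0$ for every local anti-Hermitian $y$. Since $\langle X',[y,X']\rangle=0$, we have $\langle X',[y,S_0]\rangle=0$, and by linearity this holds for every local $y$. The choice $y=\ket a\bra b$ shows that $X'=X'^\perp$.

\textit{Part (iii).} The matrix $y$ of Eq.~(\ref{eq:perp}) is anti-Hermitian and satisfies $[S_0,y]=X-X^\perp$. It follows that $\|[S_0,y]\|\leq x$ and $\|y\|_A\leq x/g$. Write
\begin{equation}
e^y(S_0+X)e^{-y}=S_0+X^\perp+\mathcal R .
\end{equation}
Taylor's formula with integral remainder, the unitary invariance of the norm, and Eq.~(\ref{eq:comm}) give
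\begin{equation}
\|\mathcal R\|\leq\tfrac12\|[y,[y,S_0]]\|+\|[y,X]\|\leq\frac{3x^2}{\sqrt2\,g}.
\end{equation}
The functional $U$ is invariant under local unitaries. By Eq.~(\ref{eq:lip}), $\sqrt{U[S_0+X]}$ and $\sqrt{U[S_0+X^\perp]}$ therefore differ by at most $3\Delta x^2/(2g)$. By part (i), $\sqrt{U[S_0+X^\perp]}$ and $\sqrt{\Gamma(X)}$ differ by at most $4\xi^2\sqrt{\Gamma(X)}\leq4\xi^2\Delta x/\sqrt2\leq\Delta x^2/(2g)$. Adding the two bounds gives Eq.~(\ref{eq:abs}).

\section{Reduction from the maximum cut problem}
\label{app:np}

For a simple graph with $n$ vertices and edge set $E$, let
\begin{equation}
E_*=\min_{\sigma\in\{\pm1\}^n}\sum_{\{i,l\}\in E}\sigma_i\sigma_l .
\end{equation}
This equals $|E|$ minus twice the maximum cut, so it is NP-hard to compute \cite{gjs}. Its parity is known, so any estimate with error below $1$ determines it. We take $d_1=d=2n$.

\textit{Encoding in permutations.} Put $\ell_i=k_{2i}-k_{2i-1}\geq\ell$ and $M=2n^3/\ell$. For $v\in\mathbb R^d$ define $z_i=(v_{2i}-v_{2i-1})/\ell_i$ and
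\begin{equation}
F(v)=M\sum_i\ell_iz_i^2+\sum_{\{i,l\}\in E}z_iz_l .
\end{equation}
Let $F_*$ be the minimum of $F$ over the permutations $v$ of $\Lambda$. Exchanges within the pairs $(k_{2i-1},k_{2i})$ realize every $z\in\{\pm1\}^n$, so $F_*\leq M\sum_i\ell_i+E_*$.

For an arbitrary permutation, write $z=\sigma+e$ with $\sigma_i=\operatorname{sgn}z_i$. Each interval $(k_{2i-1},k_{2i})$ has an odd number of eigenvalues to its left, so it is covered by at least one of the segments joining $v_{2l-1}$ to $v_{2l}$. Hence $\sum_i\ell_i|z_i|\geq\sum_i\ell_i$. Since $z_i^2=e_i^2+2|z_i|-1$, we get $\sum_i\ell_iz_i^2\geq\sum_i\ell_i+\ell|e|^2$. The adjacency matrix has operator norm at most $n$, so the edge sum is at least $E_*-n^{3/2}|e|-n|e|^2/2$. Therefore
\begin{equation}
F(v)-M\sum_i\ell_i-E_*\geq n^3|e|^2-n^{3/2}|e|\geq-\tfrac14 .
\end{equation}

The form $F$ is invariant under a common shift of all $v_a$, so $F(v)=\sum_{a<b}f_{ab}(v_a-v_b)^2$, where $-f_{ab}$ are the off-diagonal entries of its matrix. They satisfy $|f_{ab}|\leq M/\ell$. The weights $c_{ab}=f_{ab}+2M/\ell$ are at least $2$, and on permutations of $\Lambda$ they change $F$ only by a known constant. In polynomial time we can find a rational symmetric matrix $R$, with zero diagonal, such that $|R_{ab}^2-c_{ab}|\leq1/(4d^2)$. Let $\Gamma_R$ be the minimum (\ref{eq:perm}) with weights $R_{ab}^2$. The rounding costs at most $1/8$, so for a known rational $C_0$,
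\begin{equation}
|\Gamma_R-C_0-E_*|\leq\tfrac14+\tfrac18 .
\end{equation}
Moreover $1\leq\|R\|_A\leq\mathrm{poly}(d,1/\ell)$ and $\Gamma_R\leq\|R\|_A^2/2$.

\textit{Passage to all observables.} Let $D=\operatorname{diag}(1,\dots,d)$ and $\mu=1/(6\|R\|_A^2)$, and set
\begin{equation}
S_0=D\otimes\ket0\bra0,\qquad X=\mu R\otimes\ket1\bra1 .
\end{equation}
Then $g=1$, $X=X^\perp$, $x=\mu\|R\|_A\leq1/6$ and $\Gamma(X)=\mu^2\Gamma_R$. Define
\begin{equation}
\begin{split}
\Xi&=\mu^{-2}\,U[S_0+X]\\
&=\frac1{2\mu^2}\min_{K\in\cO}\left(\|[D,K]\|_A^2+\mu^2\|[R,K]\|_A^2\right).
\end{split}
\end{equation}
Equation~(\ref{eq:rel}) gives $0\leq\Gamma_R-\Xi\leq8x^2\Gamma_R\leq1/9$. Thus $|\Xi-C_0-E_*|<1/2$, and an estimate of $\Xi$ within $1/2$ determines $E_*$. It remains to obtain such an estimate from each of the three quantities in Result~3.

\textit{Part (i).} Put $\eta=\mu/(d+1)$, $\tilde S=\Id+\eta(S_0+X)$ and $\mathcal N=\|\tilde S\|^2$. The operator $\tilde S$ is positive definite. The state $\rho=\tilde S^2/\mathcal N$ is rational and has full rank, and it is separable because it is block diagonal on the qubit. Its LQU is $\eta^2\mu^2\,\Xi/\mathcal N$. An additive accuracy $\eta^2\mu^2/(4\mathcal N)$, which is inverse polynomial, gives $\Xi$ within $1/4$.

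\textit{Part (ii).} The interferometric power is \cite{girolami14}
\begin{equation}
\mathcal P=\min_{K\in\cO}\frac12\sum_{mm'}\frac{(p_m-p_{m'})^2}{p_m+p_{m'}}|K_{mm'}|^2 .
\end{equation}
Each term equals the corresponding term $\frac12(\sqrt{p_m}-\sqrt{p_{m'}})^2|K_{mm'}|^2$ of the skew information, multiplied by $2-(\sqrt{p_m}-\sqrt{p_{m'}})^2/(p_m+p_{m'})$. The eigenvalues of $\tilde S$ exceed $5/6$ and lie in an interval of length $\mu$. For the same state we thus have $(2-\mu^2)\,\cU\leq\mathcal P\leq2\,\cU$. Consequently $\mathcal N\mathcal P/(2\eta^2\mu^2)$ differs from $\Xi$ by at most $\mu^2\Xi/2\leq1/144$, and the same accuracy suffices.

\textit{Part (iii).} On $\mathbb C^d\otimes\mathbb C^d$ take
\begin{equation}
\tilde S(\epsilon)=2\,\Id+\mathbb F+\epsilon\,(D\otimes D+\mu^2R\otimes R),
\end{equation}
with $\mathcal N(\epsilon)=\|\tilde S(\epsilon)\|^2$ and $\rho(\epsilon)=\tilde S(\epsilon)^2/\mathcal N(\epsilon)$. Using $\tr[\mathbb F(C\otimes C')]=\tr CC'$, we find
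\begin{equation}
\begin{split}
I[\tilde S(\epsilon),K]={}&d\sum_ak_a^2-\Big(\sum_ak_a\Big)^2+O(\epsilon^2)\\
&+\epsilon\left(\|[D,K]\|_A^2+\mu^2\|[R,K]\|_A^2\right).
\end{split}
\end{equation}
The zeroth-order term is constant on $\cO$, so
\begin{equation}
\mathcal N(0)\,\cU_1+\mathcal N'(0)\,\cU_0=2\mu^2\,\Xi .
\end{equation}
Here $\mathcal N(0)=5d^2+4d$, and $\mathcal N'(0)$ and $\cU_0$ are known rational numbers. Because $\rho_0=\rho(0)$ has full rank, $\cU_1$ depends only on $\rho_0$ and on the rational matrix $\rho_1=\rho'(0)$. An estimate of $\cU_1$ within $\mu^2/\mathcal N(0)$ gives $\Xi$ within $1/2$. This completes the proof of Result~3.

\end{document}
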